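\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Conventions}[Theorem]{Conventions}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\DeclareMathOperator{\Hom}{Hom}
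\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\AAss}{AAss}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\spe}{sp}

\title[Quantum projective spaces with finite cliques]{Quantum projective spaces with finite cliques and their categorical subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quantum projective space over an uncountable algebraically closed field is finite over a commutative projective scheme if and only if its atoms have finite cliques. This is a converse of M\"uller's theorem, valid in every dimension. For each coherent algebra on a locally noetherian scheme, and so for each of these quantum projective spaces, we classify the prelocalizing subcategories by compatible families of ideals of the completed stalks. The localizing, closed, and bilocalizing subcategories are identified among them.
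\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Gabriel \cite{Gabriel}, a Grothendieck category has been viewed as a space, and suitable full subcategories as its subspaces. The widest class in use consists of the \emph{prelocalizing} subcategories, those closed under subquotients and direct sums. A prelocalizing subcategory is called \emph{localizing} if it is closed under extensions, \emph{closed} if it is closed under products, and \emph{bilocalizing} if both conditions hold.

Kanda \cite{Kanda} classified all four kinds of subspaces of a locally noetherian scheme. His method is to localize at \emph{atoms}, which play the role of points in a Grothendieck category. He formulated it for abstract categories, under hypotheses which require the injective envelope $E(\alpha)$ of each atom $\alpha$ to be supported on the specializations of $\alpha$ (\cite[Setting~8.3~(2)]{Kanda}). This raises the question of how far such a local theory reaches into noncommutative geometry.

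The requirement already fails for hereditary orders on curves, where finitely many atoms lie over one point and have to be treated together. We therefore allow finite sets of atoms, and we impose no condition on the atoms of smaller dimension.

\begin{Definition}\label{IntroCliques}
Let $\mcC$ be a locally noetherian Grothendieck category.
\begin{enumerate}
\item A set $\Sigma$ of atoms, all of the same Krull dimension $\delta$, is \emph{link-closed} if for each $\alpha\in\Sigma$, every atom in $\ASupp E(\alpha)\setminus\Sigma$ has dimension less than $\delta$.
\item The category $\mcC$ \emph{has finite cliques} if every atom belongs to a finite link-closed set.
\end{enumerate}
\end{Definition}

The name comes from ring theory. M\"uller \cite{Muller} proved that a noetherian ring finite over its center has finite cliques of prime ideals. The converse is far from true, since a noncommutative ring may have very few prime ideals. Our main result is that a converse does hold for quantum projective spaces when prime ideals are replaced by atoms. By a \emph{quantum projective space} we mean the category $\QGr A$ of Artin and Zhang \cite{AZ}, where $A$ is a noetherian Artin--Schelter regular domain of any positive dimension, with generators of any degrees.

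\begin{Theorem}[Theorem~\ref{Main}]\label{IntroMain}
Let $A$ be a noetherian Artin--Schelter regular domain over an uncountable algebraically closed field $k$. The following conditions are equivalent.
\begin{enumerate}
\item $\QGr A$ has finite cliques.
\item The Zhang twist of $A$ by some graded automorphism is a finite module over its center.
\item $\QGr A$ is equivalent to the category $\QCoh\mcA$ of quasi-coherent modules over a coherent algebra $\mcA$ on a projective $k$-scheme.
\end{enumerate}
In particular, a quantum projective space satisfying the hypotheses of \cite[Setting~8.3]{Kanda} is finite over a commutative projective scheme.
\end{Theorem}

Thus a finiteness property of indecomposable injective objects forces a polynomial identity. It is not enough to impose it on the closed points, or on the atoms of any bounded dimension (Example~\ref{Weyl}).

For quantum projective planes, criteria for finiteness over the center are due to Artin, Tate, and Van den Bergh \cite{ATV} and to Itaba and Mori \cite{IM}. They are stated in terms of the point scheme and rest on the classification of regular algebras of dimension three. In arbitrary dimension, the closest result we know is the theorem of Amitsur and Small \cite{AS} that a finitely generated fully bounded noetherian algebra over an uncountable algebraically closed field satisfies a polynomial identity. There, a large supply of two-sided ideals is assumed. Definition~\ref{IntroCliques} mentions neither ideals nor modules of Gelfand--Kirillov dimension one.

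Our second result classifies the subspaces of the categories which occur in Theorem~\ref{IntroMain}. It extends \cite[Theorem~1.3]{Kanda} to noncommutative algebras. It also replaces the filters of ideals used there by a single ideal, a formal germ, at each point.

\begin{Theorem}[Theorem~\ref{Germs} and Corollary~\ref{Kinds}]\label{IntroGerms}
Let $\mcA$ be a coherent algebra on a locally noetherian scheme $Y$. The prelocalizing subcategories of $\QCoh\mcA$ correspond bijectively to the families $(J_y)_{y\in Y}$ of two-sided ideals $J_y\subset\hA_y$ that are compatible in the sense of Definition~\ref{Compatible}. The subcategory is localizing if and only if every $J_y$ is idempotent. It is closed if and only if the $J_y$ are the completed stalks of a coherent two-sided ideal of $\mcA$.
\end{Theorem}

For affine $Y$, the localizing subcategories were classified by Iyama and Kimura \cite{IK}, in the form of Serre subcategories of finitely generated modules. Rogalski \cite{Rogalski} described prelocalizing subcategories by systems of filters when there are compact projective generators, and determined how they pass to quotient categories.

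The proof of Theorem~\ref{IntroMain} climbs through the dimensions. Serre duality shows that each simple object is periodic under the Serre functor, and this provides many homogeneous elements that are invertible at prescribed points. We use these elements to prove that every curve has uncountably many points (Theorem~\ref{Curves}). On the other hand, an atom of least dimension among those satisfying no polynomial identity has an injective envelope of countable dimension (Lemma~\ref{CountableInj}). If this atom is a curve, it has too few points. If its dimension is larger, the resolvent argument of Amitsur \cite{Amitsur}, applied along a curve lying on it, gives a contradiction.

Section~\ref{sec:Atoms} collects what we need about atoms, and Section~\ref{sec:Coh} shows that coherent algebras have finite cliques. Section~\ref{sec:QPS} reviews quantum projective spaces and normalizes the Serre functor. Sections~\ref{sec:Zero} and~\ref{sec:One} treat atoms of dimension zero and one. Theorem~\ref{IntroMain} is proved in Section~\ref{sec:PI}, and Theorem~\ref{IntroGerms} in Section~\ref{sec:Germs}.

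\begin{Remark}
Two problems are not solved here. We do not know whether Theorem~\ref{IntroMain} holds over countable fields. We also give no classification of the subspaces of a quantum projective space that is not finite over its center. The theorem shows only that such a space cannot satisfy the hypotheses of the local method.
\end{Remark}

\begin{Conventions}
Modules are right modules, and ideals are two-sided unless stated otherwise. ``Countable'' includes finite, and ``almost all'' means all but finitely many. A ring is \emph{PI} if it satisfies a polynomial identity. The field $k$ is uncountable and algebraically closed.
\end{Conventions}

\section{Atoms and cliques}\label{sec:Atoms}

This section fixes notation for a locally noetherian Grothendieck category $\mcC$.

A nonzero object $H$ is \emph{monoform} if $H$ and $H/L$ have no common nonzero subobject whenever $0\neq L\subset H$. Two monoform objects define the same \emph{atom} if they have a common nonzero subobject. We write $\AAss M$ for the set of atoms represented by subobjects of $M$, and $\ASupp M$ for the set of atoms represented by subquotients of $M$. The latter is called the \emph{support} of $M$. The injective envelope of a representative of $\alpha$ is denoted by $E(\alpha)$. We write $\alpha\leq\beta$ if every object with $\alpha$ in its support also has $\beta$ in its support.

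\begin{Proposition}\label{AtomFacts}\leavevmode
\begin{enumerate}
\item The support of an extension, or of a sum of subobjects, is the union of the supports of its terms.
\item The injective envelope of $M$ is a direct sum of objects $E(\alpha)$ with $\alpha\in\AAss M$.
\item $\alpha\in\ASupp M$ if and only if $\Hom(M,E(\alpha))\neq0$.
\item An object belongs to a given localizing subcategory if and only if each atom in its support has a representative in that subcategory.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), (2), and (4), see \cite[Sections~3 and~6]{Kanda}. Statement (3) holds because $E(\alpha)$ is injective and each of its nonzero subobjects contains a representative of $\alpha$.
\end{proof}

We use the Krull dimension $\Kdim$ of noetherian objects, normalized so that nonzero objects of finite length have dimension zero. A nonzero noetherian object is \emph{$\delta$-critical} if it has dimension $\delta$ and all its proper quotients have smaller dimension. Critical objects are monoform, and their nonzero subobjects are critical of the same dimension. Every noetherian object has a finite filtration with critical factors; see \cite[Section~6.2]{MR}. Hence each atom $\alpha$ has a critical representative $M$, and $\dim\alpha:=\Kdim M$ is well defined. All other atoms in $\ASupp M$ have smaller dimension.

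We identify the atoms of dimension zero with the isomorphism classes of simple objects. An object is called \emph{zero-dimensional} if it is a union of subobjects of finite length. This means that its support consists of simple objects. A noetherian object of infinite length has a $1$-critical quotient: divide by a subobject that is maximal among those with quotient of infinite length.

If $\mcC$ has finite cliques, then each atom $\alpha$ lies in a smallest link-closed set, which we denote by $\Sigma(\alpha)$.

\begin{Lemma}\label{Resolution}
Suppose that $\mcC$ has finite cliques, and let $\Sigma$ be a link-closed set of atoms of dimension $\delta$. If every atom in $\ASupp M$ lies in $\Sigma$ or has dimension less than $\delta$, then the same is true for each term of the minimal injective resolution of $M$.
\end{Lemma}

\begin{proof}
The property holds for $E(\alpha)$ if $\alpha\in\Sigma$. It also holds if $\dim\alpha<\delta$, since all atoms in $\ASupp E(\alpha)$ have dimension at most $\dim\alpha$. By Proposition~\ref{AtomFacts}, it passes to injective envelopes and to quotients.
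\end{proof}

\begin{Remark}\label{KandaSetting}
Condition (2) of \cite[Setting~8.3]{Kanda} asks that for each $\beta\in\ASupp M$ there be $\alpha\in\AAss M$ with $\alpha\leq\beta$. Applied to $M=E(\alpha)$, it shows that $\ASupp E(\alpha)$ lies in the support of a critical representative of $\alpha$. So $\{\alpha\}$ is link-closed for every $\alpha$, and $\mcC$ has finite cliques.
\end{Remark}

\section{Cliques of coherent algebras}\label{sec:Coh}

Let $Y$ be a locally noetherian scheme, and let $\mcA$ be an $\mcO_Y$-algebra that is coherent as a module. Our aim here is the form of M\"uller's theorem that applies to atoms.

For $y\in Y$, let $\mfm_y$ be the maximal ideal of $\mcO_{Y,y}$. The stalk functor $M\mapsto M_y$ from $\QCoh\mcA$ to $\mcA_y$-modules is exact. Its right adjoint $j_{y*}$ is the direct image along $\Spec\mcO_{Y,y}\to Y$, and $(j_{y*}T)_y=T$. If $T$ is a union of modules of finite length, then the module of sections of $j_{y*}T$ on an open set $U$ is $T$ when $y\in U$, and is zero otherwise. In particular $j_{y*}$ is exact on such modules.

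\begin{Proposition}\label{MullerAtoms}
If $Y$ is of finite type over a field, then $\QCoh\mcA$ has finite cliques.
\end{Proposition}

\begin{proof}
For a nonzero coherent $\mcA$-module $M$ we have $\Kdim M=\dim\Supp M$. The inequality $\leq$ follows by forgetting the action of $\mcA$. For the reverse one, take the ideal sheaf $I$ of a subvariety of codimension one in a top-dimensional component of $\Supp M$. That subvariety lies in the support of each $MI^n/MI^{n+1}$, and induction on the dimension applies.

Let $M$ be a critical representative of an atom $\alpha$, and let $y$ be the generic point of a top-dimensional component of $\Supp M$. Choose a simple quotient $S$ of $M_y$. The image of $M\to j_{y*}S$ has the same Krull dimension as $M$, so this morphism is injective. Since $j_{y*}S$ is uniform, the pair $(y,S)$ determines $\alpha$. The atoms arising from a fixed $y$ therefore form a finite set $\Sigma_y$, and each of them has dimension $\dim\overline{\{y\}}$.

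By the Artin--Rees lemma, the injective envelope $E$ of $S$ over $\mcA_y$ is a union of modules of finite length. The object $j_{y*}E$ is injective, contains $E(\alpha)$, and is supported on $\overline{\{y\}}$. A critical subquotient of it either represents an atom in $\Sigma_y$ or has smaller dimension. Thus $\Sigma_y$ is link-closed.
\end{proof}

\section{Quantum projective spaces}\label{sec:QPS}

Let $A$ be a connected graded $k$-algebra, noetherian on both sides, and Artin--Schelter regular of global dimension $d+1\geq1$. Thus $\Ext^i_A(k,A)$ is one-dimensional for $i=d+1$ and zero otherwise. The category $\QGr A$ is the quotient of the category $\Gr A$ of graded modules by the unions of finite-dimensional modules. It is locally noetherian. Let $\pi\colon\Gr A\to\QGr A$ be the quotient functor, and put $\mcO=\pi A$. The right adjoint of $\pi$ is
\begin{equation*}
\Gamma(M)=\bigoplus_{n\in\mbZ}\Hom(\mcO(-n),M).
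\end{equation*}
For a graded automorphism $\tau$ of $A$, we write $M\mapsto M_\tau$ for restriction of scalars along $\tau$.

\begin{Theorem}\label{Facts}
There exist a graded automorphism $\mu$ of $A$ and positive integers $\ell$ and $e$ such that the following hold for all noetherian objects $M$ and $N$ of $\QGr A$.
\begin{enumerate}
\item Each $\Ext^i(M,N)$ is finite-dimensional.
\item For $n\gg0$, we have $\Ext^i(\mcO(-n),M)=0$ for all $i>0$. If $M=\pi L$ with $L$ finitely generated, then $\Gamma(M)_n=L_n$ for $n\gg0$.
\item The autoequivalence $\omega M=M_\mu(-\ell)$ satisfies $\Ext^i(M,N)^*\cong\Ext^{d-i}(N,\omega M)$. In particular, $N$ has injective dimension at most $d$.
\item For $n\gg0$, the function $n\mapsto\dim_k\Gamma(M)_n$ is a polynomial on each residue class modulo $e$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1) and (2), see \cite[Sections~3, 7, and~8]{AZ}. Statement (3) is Serre duality \cite{YZ}, \cite[Appendix~A]{dNVdB}. The Hilbert series of $A$ is $1/p(t)$, where all zeros of the polynomial $p$ are roots of unity \cite{StephensonZhang}. Taking finite free resolutions gives (4).
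\end{proof}

\begin{Remark}\label{Bounded}
If $M$ is noetherian and $\dim_k\Gamma(M)_n$ is bounded for $n\gg0$, then $M$ has finite length. Indeed, the sum of $e$ consecutive eventual values is an additive function on the subquotients of $M$, and it is a positive integer on the nonzero ones.
\end{Remark}

We remove $\mu$ by a twist. The \emph{Zhang twist} $A^\tau$ is the graded vector space $A$ with the product $a*b=a\tau^{\deg a}(b)$. The same formula on modules gives an equivalence $\Gr A\simeq\Gr A^\tau$, and hence $\QGr A\simeq\QGr A^\tau$. Twisting preserves the properties of being noetherian, Artin--Schelter regular, and a domain \cite{Zhang}.

\begin{Lemma}\label{Twist}
There is a graded automorphism $\tau$ such that a positive power of $\omega$ is isomorphic to a negative degree shift of $\QGr A^\tau$.
\end{Lemma}

\begin{proof}
The graded automorphisms of $A$ form a linear algebraic group. Some power $\mu^N$ with $N\geq1$ lies in a divisible subgroup. In characteristic zero, take the identity component of the closure of $\langle\mu\rangle$. In positive characteristic, a power of $\mu$ is semisimple, and a further power lies in a torus. Choose $\tau$ with $\tau^{-\ell N}=\mu^N$. The shift $(1)$ of $\Gr A^\tau$ corresponds to the functor $M\mapsto M_\tau(1)$ on $\Gr A$. Hence the shift $(-\ell N)$ corresponds to $\omega^N$.
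\end{proof}

After twisting $A$ and replacing $e$ by a multiple, the first condition of Theorem~\ref{IntroMain} puts us in the following situation.

\begin{Setting}\label{Set}
The algebra $A$ is a noetherian Artin--Schelter regular domain, and $\QGr A$ has finite cliques. The integer $e$ is as in Theorem~\ref{Facts}, and the shift $(-e)$ is isomorphic to a positive power of $\omega$.
\end{Setting}

\section{Atoms of dimension zero}\label{sec:Zero}

We work in Setting~\ref{Set} and construct elements of $A$ that are invertible at given points.

Join two simple objects $S$ and $T$ by an edge if $\Ext^1(S,T)\neq0$ or $\Ext^1(T,S)\neq0$. A connected component of this graph is called a \emph{block}. Every zero-dimensional object $T$ decomposes functorially as $\bigoplus_\Phi T_\Phi$, where $\Phi$ runs over the blocks and $T_\Phi$ is supported in $\Phi$. We say that an object \emph{meets} $\Phi$ if its support does.

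\begin{Lemma}\label{Blocks}
Each block $\Phi$ is finite, link-closed, and stable under the shift $(e)$. If a noetherian object $M$ does not meet $\Phi$, then
\begin{equation*}
\Ext^i(M,S)=0=\Ext^i(S,M)\qquad\text{for all $S\in\Phi$ and all $i$.}
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\Sigma$ be a finite link-closed set of simple objects, let $S\in\Sigma$, and let $M$ be a noetherian object whose support is disjoint from $\Sigma$. By Lemma~\ref{Resolution}, $\Ext^i(M,S)=0$ for all $i$. Since $\Ext^d(\omega^{-1}S,S)\cong\End(S)^*$ is nonzero, we have $\omega^{-1}S\in\Sigma$. As $\Sigma$ is finite, $\omega$ permutes it, and so does the shift $(e)$. Serre duality now gives $\Ext^i(S,M)\cong\Ext^{d-i}(M,\omega S)^*=0$.

In particular, no edge leaves $\Sigma$, so $\Sigma$ is a union of blocks. Every simple object lies in such a set, so all blocks are finite. The object $E(S)$ is zero-dimensional and indecomposable, so it is supported in the block of $S$. Therefore blocks are link-closed, and the first paragraph applies to them.
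\end{proof}

\begin{Lemma}\label{Points}
Let $S$ be a simple object.
\begin{enumerate}
\item $S(r)\cong S$ for some $r>0$.
\item $\dim_k\Gamma(S)_n$ depends only on $n$ modulo $e$.
\item $A/\Ann\Gamma(S)$ is PI.
\end{enumerate}
Moreover, $\Gamma$ is exact on zero-dimensional objects.
\end{Lemma}

\begin{proof}
Lemma~\ref{Blocks} gives (1). The function in (2) is then periodic, so (2) follows from Theorem~\ref{Facts}~(4). An isomorphism $S\cong S(r)$ makes $\Gamma(S)$ a free module of finite rank over a Laurent polynomial ring $k[u^{\pm1}]$, and $A$ acts $k[u^{\pm1}]$-linearly. This proves (3).

By (1) and Theorem~\ref{Facts}~(2), $\Ext^1(\mcO(n),S)=0$ for all $n\in\mbZ$. The vanishing passes to extensions and to directed unions, which gives the last statement.
\end{proof}

\begin{Definition}
An element $b\in A_m$, with $m$ a positive multiple of $e$, is a \emph{unit at} a block $\Phi$ if right multiplication by $b$ is bijective on $\Gamma(S)$ for every $S\in\Phi$.
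\end{Definition}

A nonzero $b\in A_m$ defines monomorphisms $\mcO(-n-m)\to\mcO(-n)$, because $A$ is a domain. We denote their cokernels by $C_b(-n)$. These monomorphisms induce right multiplication by $b$ on each $\Gamma(M)$. Consequently:
\begin{equation}\label{Divisible}
\text{if $E$ is injective and $b\neq0$, then $b$ acts surjectively on $\Gamma(E)$.}
\end{equation}

\begin{Lemma}\label{Units}
Let $m$ denote a positive multiple of $e$.
\begin{enumerate}
\item Given finitely many blocks, for each $m\gg0$ some $b\in A_m$ is a unit at all of them.
\item Let $b,c\in A_m$, and let $S$ be simple. If $b$ or $c$ acts bijectively on $\Gamma(S)$, then so does $b+\lambda c$ for almost all $\lambda\in k$.
\item If $b$ is a unit at $\Phi$, then no $C_b(-n)$ meets $\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Omega$ be the set of all shifts of members of the given blocks. It is finite by Lemma~\ref{Points}. Since $\End(S)=k$ for each simple $S$, the canonical morphism
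\begin{equation*}
\mcO\to\bigoplus_{S\in\Omega}S\otimes_k\Hom(\mcO,S)^*
\end{equation*}
is an epimorphism. By Theorem~\ref{Facts}~(2), the induced map
\begin{equation*}
A_m\to\bigoplus_{S\in\Omega}\Hom_k(\Gamma(S)_0,\Gamma(S)_m)
\end{equation*}
is surjective for $m\gg0$. By Lemma~\ref{Points}~(2), we can choose $b$ so that every component of its image is an isomorphism. As $\Gamma(S)_n=\Gamma(S(n))_0$, this $b$ acts bijectively in all degrees.

(2) By Lemma~\ref{Points}, bijectivity amounts to the nonvanishing of finitely many determinants. Each of them is a nonzero polynomial in $\lambda$.

(3) We have $\Hom(C_b(-n),S)=0$ for all $S\in\Phi$. The image of a nonzero morphism $C_b(-n)\to E(S)$ would have finite length and a simple quotient in $\Phi$. So there is no such morphism, and Proposition~\ref{AtomFacts}~(3) applies.
\end{proof}

\section{Atoms of dimension one}\label{sec:One}

We stay in Setting~\ref{Set}. The goal of this section is to show that every curve carries uncountably many points.

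Let $M$ be a $1$-critical object with atom $\alpha$, and let $I$ be its minimal injective resolution, which is a bounded complex. By Lemma~\ref{Resolution}, each $I^i$ is a direct sum of objects $E(\gamma)$, where $\gamma$ is simple or belongs to $\Sigma(\alpha)$. Let $t$ be the functor taking an object to its largest zero-dimensional subobject. Then $tI$ is the subcomplex formed by the summands with $\gamma$ simple, and the terms of $I/tI$ are direct sums of objects $E(\gamma)$ with $\gamma\in\Sigma(\alpha)$.

\begin{Lemma}\label{CurveUnits}
Let $M$ be a $1$-critical object with atom $\alpha$, and let $\Phi$ be a block that $M$ meets. Then every unit at $\Phi$ acts bijectively on $\Gamma(E(\alpha))$.
\end{Lemma}

\begin{proof}
Suppose that a nonzero subobject $N\subset M$ does not meet $\Phi$. Then $M/N$ has finite length and meets $\Phi$, so it has a simple subobject $S\in\Phi$. Lemma~\ref{Blocks} gives $\Ext^1(S,N)=0$. Thus $S$ embeds in $M$, which is impossible.

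It follows that every object with $\alpha$ in its support meets $\Phi$. If $b$ is a unit at $\Phi$, Lemma~\ref{Units}~(3) therefore gives $\Hom(C_b(-n),E(\alpha))=0$ for all $n$. So $b$ acts injectively, and it acts surjectively by \eqref{Divisible}.
\end{proof}

\begin{Lemma}\label{CurvePeriodic}
Let $M$ be a $1$-critical object with atom $\alpha$. If $M$ meets at least two blocks, then $M$ and $M(r)$ have a common nonzero subobject for some positive multiple $r$ of $e$.
\end{Lemma}

\begin{proof}
We claim that $\alpha\in\Sigma(\omega\alpha)$. Suppose not, and let $I$ be the minimal injective resolution of $\omega M$. For each subobject $N\subset M$, we then have $\Hom(N,I/tI)=0$, and so
\begin{equation*}
\Hom(N,I)=\bigoplus_\Phi\Hom(N,(tI)_\Phi).
\end{equation*}
Since $\Ext^d(M,\omega M)\neq0$, there is a block $\Phi_1$ with $H^d\Hom(M,(tI)_{\Phi_1})\neq0$. Choose a simple object $S\in\ASupp M$ in a different block $\Phi_2$, and let $N$ be the kernel of a nonzero morphism $M\to E(S)$. The quotient $M/N$ is nonzero and supported in $\Phi_2$. Hence the complexes $\Hom(M,(tI)_{\Phi_1})$ and $\Hom(N,(tI)_{\Phi_1})$ are isomorphic, and $\Ext^d(N,\omega M)\neq0$. By Serre duality, $\Hom(M,N)\neq0$. But $\End(M)$ is a finite-dimensional domain, so it equals $k$, and a nonzero endomorphism of $M$ cannot have its image in $N$. This proves the claim.

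Now $\omega^{-1}\Sigma(\alpha)=\Sigma(\omega^{-1}\alpha)\subset\Sigma(\alpha)$. So $\omega$ permutes the finite set $\Sigma(\alpha)$, and some positive power of the shift $(e)$ fixes $\alpha$.
\end{proof}

\begin{Theorem}\label{Curves}
In Setting~\ref{Set}, the support of a $1$-critical object contains uncountably many simple objects.
\end{Theorem}

\begin{proof}
Let $M$ be $1$-critical with atom $\alpha$, and suppose that it meets only countably many blocks. We shall find a homogeneous element of positive degree acting bijectively on $\Gamma(M)$. By Remark~\ref{Bounded}, $M$ then has finite length, a contradiction.

Let $I$ be the minimal injective resolution of $M$, and put
\begin{equation*}
T^i=H^i(tI)=R^it(M),\qquad\Omega=\bigcup_i\ASupp T^i.
\end{equation*}
If $(tI)_\Phi\neq0$, then $\Ext^i(S,M)\neq0$ for some $i$ and some $S\in\Phi$, by minimality. Then $M$ meets $\Phi$ by Lemma~\ref{Blocks}. Hence $\Omega$ is countable.

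For each $\gamma\in\Sigma(\alpha)$, choose a block met by a critical representative of $\gamma$. Call an element \emph{admissible} if it is a unit at these finitely many blocks. By Lemma~\ref{CurveUnits}, an admissible $b\in A_m$ acts bijectively on the complex $\Gamma(I/tI)$. For each $n$, the two maps of complexes of vector spaces
\begin{equation}\label{Cones}
b\colon\Gamma(tI)_n\to\Gamma(tI)_{n+m}\qquad\text{and}\qquad b\colon\Gamma(I)_n\to\Gamma(I)_{n+m}
\end{equation}
therefore have quasi-isomorphic cones. Lemma~\ref{Points} gives $H^i\Gamma(tI)=\Gamma(T^i)$, and $H^0\Gamma(I)=\Gamma(M)$. So it suffices to find an admissible element acting bijectively on $\Gamma(S)$ for every $S\in\Omega$. Indeed, such an element acts bijectively on each $\Gamma(T^i)$, and both cones are then acyclic.

If $\Omega$ is finite, Lemma~\ref{Units}~(1) provides the element. Suppose that $\Omega$ is infinite. Then $M$ meets infinitely many blocks, and we take $r$ as in Lemma~\ref{CurvePeriodic}. A common nonzero subobject of $M$ and $M(r)$ has finite colength in both. Thus $R^it(M)_\Phi\cong R^it(M(r))_\Phi$ for almost all $\Phi$ and all $i$. Since the shift $(r)$ preserves each block, we conclude that
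\begin{equation}\label{AlmostStable}
\text{$\Omega\cap\Phi$ is stable under $(r)$ for almost all $\Phi$.}
\end{equation}

Fix an admissible $b\in A_m$. The cone of the second map in \eqref{Cones} has finite-dimensional total cohomology, by Theorem~\ref{Facts}. Hence the kernel of $b$ on $\bigoplus_{i,\Phi}\Gamma(T^i_\Phi)_n$ is finite-dimensional for each $n$. For almost all $\Phi$, the element $b$ therefore acts injectively on $\Gamma(T^i_\Phi)_n$ for all $i$ and all $0\leq n<r$.

For such $\Phi$ and $n$, let $U\subset T^i_\Phi$ have finite length. The map $b\colon\Gamma(U)_n\to\Gamma(U)_{n+m}$ is injective. By Lemma~\ref{Points}, a composition series of $U$ puts it in block triangular form with square diagonal blocks. All diagonal blocks are then invertible. So $b\colon\Gamma(S)_n\to\Gamma(S)_{n+m}$ is bijective for all $S\in\Omega\cap\Phi$ and $0\leq n<r$. Together with \eqref{AlmostStable}, this shows that $b$ acts bijectively on all of $\Gamma(S)$ for every $S\in\Omega$ outside finitely many exceptional blocks.

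By Lemma~\ref{Units}~(1), for some $j\geq1$ there is an admissible $c\in A_{jm}$ that is a unit at the exceptional blocks. For each $S\in\Omega$, one of $b^j$ and $c$ acts bijectively on $\Gamma(S)$. Since $\Omega$ is countable and $k$ is not, Lemma~\ref{Units}~(2) yields $\lambda\in k$ such that $b^j+\lambda c$ is admissible and acts bijectively on $\Gamma(S)$ for every $S\in\Omega$.
\end{proof}

\section{Polynomial identities}\label{sec:PI}

We now show that the algebra in Setting~\ref{Set} is PI, and deduce the main theorem. Setting~\ref{Set} is in force up to and including Proposition~\ref{IsPI}.

Let $\mcP$ be the full subcategory of $\QGr A$ consisting of the sums of subobjects of the form $\pi L$, where $L$ is a finitely generated graded module and $A/\Ann L$ is PI. If two ideals have PI factor rings, then so does their product. It follows that $\mcP$ is a localizing subcategory. Call an atom \emph{PI} if it has a representative in $\mcP$. By Lemma~\ref{Points}, all simple objects are PI.

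\begin{Lemma}\label{CountableHom}
Every noetherian object $M$ has a countable family of subobjects $M_j$ with $M/M_j\in\mcP$ such that each subobject $M'$ with $M/M'\in\mcP$ contains some $M_j$. Consequently $\Hom_{(\QGr A)/\mcP}(M,N)$ has countable dimension for all noetherian objects $M$ and $N$ of $\QGr A$.
\end{Lemma}

\begin{proof}
Let $\mfa_{p,q}$ be the ideal generated by the values of the $q$-th power of the standard polynomial of degree $p$. It is stable under all automorphisms of $A$, and hence graded. By a theorem of Amitsur, every PI algebra satisfies a power of a standard identity \cite[Section~13.4]{MR}. So each ideal with PI factor ring contains some $\mfa_{p,q}$. Write $M=\pi L$ with $L$ finitely generated. The subobjects $\pi(L_{\geq n}\mfa_{p,q})$ then have the required property.

For the second statement, we may assume that $N$ has no nonzero subobject in $\mcP$. The space in question is then the union of the finite-dimensional spaces $\Hom(M_j,N)$.
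\end{proof}

\begin{Lemma}\label{CountableInj}
Let $\beta$ have the least dimension among the atoms that are not PI. Then $\Gamma(E(\beta))$ has countable dimension over $k$.
\end{Lemma}

\begin{proof}
The injective object $E=E(\beta)$ has no nonzero subobject in $\mcP$. So $\Hom(\mcO(-n),E)$ may be computed in $(\QGr A)/\mcP$, and we work in that category. The atoms in $\ASupp E$ that are not PI lie in the finite set $\Sigma(\beta)$. Their critical representatives become simple objects $S_1,\dots,S_l$, since all atoms of smaller dimension are PI. Thus the image of any morphism $\mcO(-n)\to E$ has finite length, with composition factors among the $S_i$.

For each subobject $K$ of $\mcO(-n)$, fix a basis of each space $\Hom(K,S_i)$. These bases are countable by Lemma~\ref{CountableHom}. Call the common kernel of finitely many basis elements a \emph{successor} of $K$. Starting from $\mcO(-n)$ and taking successors repeatedly, we obtain a countable set of subobjects of finite colength.

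Each morphism $f\colon\mcO(-n)\to E$ vanishes on one of them. Indeed, if $f(K)\neq0$, then $f(K)$ has a quotient $S_i$. The composite $K\to S_i$ vanishes on a successor $K'$ of $K$, and $f(K')$ is shorter than $f(K)$.

It remains to see that $\Hom(\mcO(-n)/K,E)$ has countable dimension for each $K$ in our set. The socle of $E$ is simple, so $\Hom(S_i,E)$ is zero or isomorphic to $\End(S_i)$. Lemma~\ref{CountableHom} and induction on the length finish the proof.
\end{proof}

The next lemma points in the opposite direction.

\begin{Lemma}\label{UncountableInj}
Let $M$ be a noetherian subobject of an injective object $E$. If $M$ has a $1$-critical quotient $N\in\mcP$, then $\Gamma(E)$ has uncountable dimension over $k$.
\end{Lemma}

\begin{proof}
Let $E'$ be the injective envelope of $N$, and extend $M\to N$ to a morphism $\varphi\colon E\to E'$. Among the nonzero finitely generated graded submodules of the image of $\Gamma(M)\to\Gamma(N)$, choose one, $L$, with maximal annihilator $\mfp$. Every nonzero graded submodule of $L$ has annihilator $\mfp$, so $\mfp$ is prime. The module $\Gamma(N)$ has no nonzero finite-dimensional submodule, so $\pi L$ is a nonzero subobject of $N$. Hence $B=A/\mfp$ is PI, and $\dim_kL_n$ is unbounded by Remark~\ref{Bounded}.

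The nonzero homogeneous central elements of $B$ act injectively on $L$, by the choice of $L$. Invert them. The center of $B$ becomes a graded field $Z$, and $L$ becomes an essential extension $V$ of $L$. By Posner's theorem \cite[Section~13.6]{MR}, $V$ has finite rank over $Z$. So $\dim_{Z_0}V_n$ is bounded, and therefore $Z_0\neq k$. Take an element of $Z_0\setminus k$. It is transcendental over $k$, and it is a ratio of central elements of the same positive degree.

Let $\Phi$ be a block that $N$ meets. After raising that ratio to a power and applying Lemma~\ref{Units}~(1), we obtain $b,c_1,c_2\in A_m$ with the following properties: $b$ is a unit at $\Phi$, the images of $c_1$ and $c_2$ in $B$ are nonzero and central, and their ratio lies in $Z_0\setminus k$.

By Lemma~\ref{CurveUnits}, $b$ acts bijectively on $\Gamma(E')$. Writing operators on the right, define operators of degree zero on $\Gamma(E')$ by $G_i=b^{-1}c_i$. The graded module $\Gamma(E')$ is injective, so the inclusion of $L$ extends to an embedding $V\subset\Gamma(E')$. The map $b\colon V_n\to V_{n+m}$ is an injective $Z_0$-linear map between spaces of the same finite dimension, and so it is bijective. Hence $G_1$ and $G_2$ restrict to commuting invertible operators on $V$, and there $G_1=(c_1/c_2)G_2$.

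Suppose that $\Gamma(E)$ has countable dimension. Take a nonzero homogeneous $s\in L$ and a homogeneous preimage $\tilde s\in\Gamma(M)$, and fix $i\in\{1,2\}$. For almost all $\lambda\in k^\times$, the element $b+\lambda c_i$ is a unit at $\Phi$. By \eqref{Divisible}, there is $x_\lambda\in\Gamma(E)$ with $x_\lambda(b+\lambda c_i)=\tilde s$. On $\Gamma(E')$ the operator $b+\lambda c_i=b(1+\lambda G_i)$ is bijective, so
\begin{equation*}
\varphi(x_\lambda)\,b=s(1+\lambda G_i)^{-1}.
\end{equation*}
The uncountable family $(x_\lambda)$ is linearly dependent. Clearing denominators in a dependence relation gives a nonzero polynomial $q_i$ over $k$ with $s\,q_i(G_i)=0$.

The vectors of $V$ killed by both $q_1(G_1)$ and $q_2(G_2)$ form a nonzero subspace stable under $G_1$ and $G_2$. It contains a common eigenvector, with eigenvalues $a_1,a_2\in k^\times$. Then $c_1/c_2=a_1/a_2\in k$, a contradiction.
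\end{proof}

\begin{Proposition}\label{IsPI}
In Setting~\ref{Set}, the algebra $A$ is PI.
\end{Proposition}

\begin{proof}
Suppose that some atom is not PI. Choose such an atom $\beta$ of least dimension, and let $M$ be a critical representative. Then $\dim\beta\geq1$, and every proper quotient of $M$ lies in $\mcP$.

Assume first that $\dim\beta=1$. The subobjects $M_j$ of Lemma~\ref{CountableHom} are nonzero, so each $M/M_j$ has finite length. Every simple subquotient of $M$ is a subquotient of a proper quotient of $M$, and hence of some $M/M_j$. So there are only countably many of them, contrary to Theorem~\ref{Curves}.

Assume next that $\dim\beta>1$. A $1$-critical quotient of $M$ is then a proper quotient, and so lies in $\mcP$. Lemma~\ref{UncountableInj}, applied to $M\subset E(\beta)$, contradicts Lemma~\ref{CountableInj}.

Thus every atom is PI, and $\mcO\in\mcP$. This means that $A_{\geq n}\mfa=0$ for some $n$ and some ideal $\mfa$ with PI factor ring. As $A/A_{\geq n}$ is finite-dimensional, $A$ is PI.
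\end{proof}

\begin{Theorem}\label{Main}
Let $A$ be a noetherian Artin--Schelter regular domain over an uncountable algebraically closed field $k$. The following conditions are equivalent.
\begin{enumerate}
\item $\QGr A$ has finite cliques.
\item $A^\tau$ is a finite module over its center for some graded automorphism $\tau$.
\item $\QGr A\simeq\QCoh\mcA$ for a coherent algebra $\mcA$ on a projective $k$-scheme.
\end{enumerate}
They hold whenever $\QGr A$ satisfies condition \textup{(2)} of \cite[Setting~8.3]{Kanda}.
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(2) By Lemma~\ref{Twist} and Proposition~\ref{IsPI}, some twist $A^\tau$ is PI. Stafford and Zhang \cite[Corollary~1.2]{StaffordZhang} proved that a connected graded noetherian PI algebra of finite global dimension is a finite module over its center.

(2)$\Rightarrow$(3) Put $B=A^\tau$. Its center $Z$ is finitely generated, by the Artin--Tate lemma. Choose $r$ so that the Veronese subring $Z^{(r)}$ is generated in degree one, and let $\Lambda$ be the graded matrix algebra with $\Lambda_n=(B_{rn+j-i})_{0\leq i,j<r}$. Grouping $r$ consecutive degrees gives an equivalence $\Gr B\simeq\Gr\Lambda$, and $\Lambda$ is a finite $Z^{(r)}$-algebra. By Serre's theorem, $\QGr A\simeq\QCoh\mcA$, where $\mcA$ is the sheaf of algebras defined by $\Lambda$ on $\Proj Z^{(r)}$.

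(3)$\Rightarrow$(1) is Proposition~\ref{MullerAtoms}, and the final statement follows from Remark~\ref{KandaSetting}.
\end{proof}

The following example shows that atoms of all dimensions are needed in condition (1).

\begin{Example}\label{Weyl}
Let $k=\mathbb{C}$, and let $A$ be the homogenization of the $n$-th Weyl algebra, where $n\geq1$. It has a central element $z$ of degree one, and $A/(z)$ is a polynomial ring in $2n$ variables.

Let $M$ be a critical object not killed by $z$. Then $z$ acts injectively on $M$. By Bernstein's inequality, the sheaf $M/Mz$ on $\mathbb{P}^{2n-1}$ has dimension at least $n-1$, so $\Kdim M\geq n$. Hence every atom $\alpha$ of dimension less than $n$ comes from a point $y\in\mathbb{P}^{2n-1}$. By the Artin--Rees lemma, $E(\alpha)$ is the union of the kernels of the powers of $z$. The successive quotients embed in twists of the injective envelope of $\alpha$ in $\QCoh\mathbb{P}^{2n-1}$, so they are supported on $\overline{\{y\}}$. Thus $\{\alpha\}$ is link-closed whenever $\dim\alpha<n$.

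Nevertheless, condition (3) fails. Over a coherent algebra on a complex projective scheme, a critical object has semisimple fibers at general closed points of its support, and so the intersection of its maximal subobjects is zero. Here all simple objects are killed by $z$, so every maximal subobject of the critical object $\mcO$ contains $\pi(zA)$.
\end{Example}

\section{Classification of subspaces by formal germs}\label{sec:Germs}

We return to a coherent algebra $\mcA$ on an arbitrary locally noetherian scheme $Y$, with the notation of Section~\ref{sec:Coh}. Let $\hA_y$ be the $\mfm_y$-adic completion of $\mcA_y$. The rings $\mcA_y$ and $\hA_y$ have the same modules of finite length.

The first lemma is a version of Kanda's local criterion \cite[Section~8]{Kanda} that involves only modules of finite length.

\begin{Lemma}\label{Criterion}
Let $\mcY$ be a prelocalizing subcategory of $\QCoh\mcA$. An object $M$ belongs to $\mcY$ if and only if $j_{y*}T\in\mcY$ for every $y\in Y$ and every subquotient $T$ of $M_y$ of finite length.
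\end{Lemma}

\begin{proof}
Let $M\in\mcY$, and let $T$ be a quotient of finite length of a submodule $T'\subset M_y$. The kernel $M'$ of $M\to j_{y*}(M_y/T')$ has stalk $T'$ at $y$, so the image of $M'\to j_{y*}T$ has stalk $T$. Let $G$ be the largest subobject of $j_{y*}T$ that belongs to $\mcY$. It contains this image, so $G_y=T$. It is stable under all endomorphisms of $j_{y*}T$, and in particular under multiplication by elements of $\mcO_{Y,y}$. For an affine open set $U$ containing $y$, the module $G(U)$ is therefore an $\mcO_{Y,y}$-submodule of $T$ whose localization at $y$ is $T$. So $G(U)=T$, and $G=j_{y*}T$.

For the converse we may assume that $M$ is coherent, since every object is the sum of its coherent subobjects \cite[Corollaire~I.9.4.9]{EGA}. For each associated point $y$ of the $\mcO_Y$-module $M$, the Artin--Rees lemma gives $n_y$ such that $M_y\mfm_y^{n_y}$ has no nonzero submodule of finite length. The closures of the associated points form a locally finite family, so there is a morphism
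\begin{equation*}
M\to\bigoplus_{y\in\Ass M}j_{y*}(M_y/M_y\mfm_y^{n_y}).
\end{equation*}
Its kernel has no associated point and is therefore zero. Its target belongs to $\mcY$, and hence so does $M$.
\end{proof}

The second lemma is a form of Chevalley's theorem on complete local rings.

\begin{Lemma}\label{Chevalley}
Assign to an ideal $J\subset\hA_y$ the class of modules of finite length killed by $J$. This is a bijection onto the nonempty classes of modules of finite length that are closed under subquotients and finite direct sums.
\end{Lemma}

\begin{proof}
The assignment is injective because $J=\bigcap_n(J+\mfm_y^n\hA_y)$. Given a class, let $J$ be the intersection of the annihilators of its members. These annihilators form a downward directed family. So the Matlis dual of $\hA_y/J$ over $\widehat{\mcO}_{Y,y}$ is the directed union of the duals of the modules $\hA_y/\Ann T'$, with $T'$ in the class.

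Let $T$ have finite length and be killed by $J$. The dual of $\hA_y/\Ann T$ is finitely generated, so it lies in one term of this union. That is, $\Ann T'\subset\Ann T$ for some $T'$ in the class. Since $T'$ is finitely generated over $\widehat{\mcO}_{Y,y}$, the module $\hA_y/\Ann T'$ embeds in a finite direct sum of copies of $T'$. Thus $T$ belongs to the class.
\end{proof}

For a prelocalizing subcategory $\mcY$ and $y\in Y$, apply Lemma~\ref{Chevalley} to the class of modules $T$ of finite length with $j_{y*}T\in\mcY$. The resulting ideal $J_y(\mcY)\subset\hA_y$ is called the \emph{germ} of $\mcY$ at $y$.

\begin{Definition}\label{Compatible}
Let $y\in\overline{\{x\}}$, and let $J$ be an ideal of $\hA_x$. Put
\begin{equation*}
\mfk_n=\Ker\bigl(\mcA_y\to\hA_x/(J+\mfm_x^n\hA_x)\bigr),\qquad\spe_y(J)=\bigcap_{n\geq1}\mfk_n\hA_y.
\end{equation*}
A family $(J_y)_{y\in Y}$ of ideals $J_y\subset\hA_y$ is \emph{compatible} if $J_y\subset\spe_y(J_x)$ whenever $y\in\overline{\{x\}}$.
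\end{Definition}

Geometrically, the condition says that the formal subspace chosen at $y$ contains the closure of the one chosen at $x$.

\begin{Theorem}\label{Germs}
The map $\mcY\mapsto(J_y(\mcY))_{y\in Y}$ is a bijection
\begin{equation*}
\{\,\text{prelocalizing subcategories of }\QCoh\mcA\,\}\to\{\,\text{compatible families of ideals}\,\}.
\end{equation*}
The subcategory corresponding to $(J_y)$ consists of the objects $M$ such that, for every $y$, the ideal $J_y$ kills each subquotient of $M_y$ of finite length.
\end{Theorem}

\begin{proof}
For an arbitrary family $J=(J_y)$, let $\mcY_J$ be the subcategory described in the statement. The condition at $y$ says that $J_y$ kills the completion of each finitely generated submodule of $M_y$. Since completion is exact on finitely generated modules, $\mcY_J$ is prelocalizing. By Lemma~\ref{Criterion}, every prelocalizing subcategory equals $\mcY_J$ for its own family of germs. It remains to show that a family $J$ is the family of germs of $\mcY_J$ if and only if it is compatible.

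If $T$ is an $\mcA_x$-module of finite length with $j_{x*}T\in\mcY_J$, then $J_x$ kills $T$. So the germ of $\mcY_J$ at $x$ is $J_x$ if and only if $j_{x*}T_n\in\mcY_J$ for all $n$, where $T_n=\hA_x/(J_x+\mfm_x^n\hA_x)$. The stalk of $j_{x*}T_n$ at $y$ is zero unless $y\in\overline{\{x\}}$. In that case it is $T_n$, viewed as an $\mcA_y$-module. This module is killed by $\mfk_n$ and contains $\mcA_y/\mfk_n$. Hence $J_y$ kills all its subquotients of finite length if and only if $J_y\subset\mfk_n\hA_y$. Letting $x$, $y$, and $n$ vary, we obtain exactly the compatibility condition.
\end{proof}

For prelocalizing subcategories $\mcY_1$ and $\mcY_2$, let $\mcY_1*\mcY_2$ be the prelocalizing subcategory of objects having a subobject in $\mcY_1$ with quotient in $\mcY_2$.

\begin{Corollary}\label{Kinds}
Let $\mcY$, $\mcY_1$, and $\mcY_2$ be prelocalizing subcategories of $\QCoh\mcA$.
\begin{enumerate}
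\item $J_y(\mcY_1*\mcY_2)=J_y(\mcY_2)J_y(\mcY_1)$ for all $y$.
\item $\mcY$ is localizing if and only if every $J_y(\mcY)$ is idempotent.
\item $\mcY$ is closed if and only if there is a coherent ideal $I\subset\mcA$ with $J_y(\mcY)=\widehat{I}_y$ for all $y$. In this case $\mcY=\{\,M\mid MI=0\,\}$.
\item The bilocalizing subcategories correspond to the idempotent coherent ideals of $\mcA$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Let $T$ be an $\mcA_y$-module of finite length. By Lemma~\ref{Criterion} and the exactness of $j_{y*}$, we have $j_{y*}T\in\mcY_1*\mcY_2$ if and only if $T$ has a submodule killed by $J_y(\mcY_1)$ with quotient killed by $J_y(\mcY_2)$. This says that $TJ_y(\mcY_2)J_y(\mcY_1)=0$.

(2) Combine (1) with Theorem~\ref{Germs}.

(3) If $\mcY$ is closed, there is a smallest quasi-coherent right ideal $I$ with $\mcA/I\in\mcY$. Theorem~\ref{Germs} gives $J_y(\mcY)\subset\widehat{I}_y$. If $T$ has finite length and $j_{y*}T\in\mcY$, then every morphism $\mcA\to j_{y*}T$ vanishes on $I$, so $TI_y=0$. This gives the reverse inclusion. In particular, $I$ is two-sided.

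Conversely, for a coherent ideal $I$, the prelocalizing subcategory $\{\,M\mid MI=0\,\}$ has the germs $\widehat{I}_y$. It is closed because its inclusion has the left adjoint $M\mapsto M/MI$.

(4) Combine (2) and (3).
\end{proof}

\begin{Example}
For $\mcA=\mcO_Y$, the local filter that \cite{Kanda} attaches to $\mcY$ consists of the quasi-coherent ideals $I$ with $J_y(\mcY)\subset\widehat{I}_y$ for all $y$.

The germs need not be algebraic. Let $Y=\Spec\mathbb{C}[u,v]$, let $y$ be the origin, and put $J_y=(v-\sin u)\subset\mathbb{C}[[u,v]]$. Take the unit ideal at every other point. This family is compatible. The corresponding subspace is the formal germ of a transcendental curve, and the only closed subcategory containing it is $\QCoh Y$.
\end{Example}

\end{document}
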